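\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\HH{\mathbb H}\def\T{\mathbb T}\def\E{\mathbb E}
\def\A{\mathcal A}\def\D{\mathcal D}\def\X{\mathcal X}\def\B{\mathcal B}
\def\la{\langle}\def\ra{\rangle}\def\e{\varepsilon}

\begin{document}
\title{General theta-functions satisfy no short bilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Hirota difference equation in $r$ variables satisfied by the theta-function of a very general principally polarized abelian variety of dimension $g$ has at least $2^{g-4\sqrt{gr}-O(1)}$ terms. For $r=o(g)$ the exponent is asymptotically sharp. The analogous statement holds for Hirota differential equations. With no restriction on the number of variables, any $(\frac1{32}-o(1))\,g^2/\log_2g$ distinct points of a general Kummer variety are linearly independent.
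\end{abstract}

\section{Introduction}

Special abelian varieties can be recognized by short bilinear identities for their theta-functions. By Fay's formula \cite{fay} the Kummer variety of a Jacobian has trisecant lines. Following the work of Gunning \cite{gun}, Welters \cite{wel} conjectured that one trisecant characterizes Jacobians among indecomposable principally polarized abelian varieties, and Krichever \cite{kr} proved this. The differential counterpart is Shiota's theorem \cite{sh} on the KP equation. Prym varieties satisfy four-term identities \cite{bd} and are characterized by a symmetric pair of them \cite{gk}.

These results suggest stratifying the moduli space $\A_g$ by the length of the shortest identity (see \cite{deb} and \cite[\S7]{gr}). One would like to know how long this stratification is, and whether some soliton equation of moderate size is solved by theta-functions of {\it all} abelian varieties. In this paper we determine the exponential order of the smallest such bilinear equation, when the number of independent variables is small compared to $g$.

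Let $B$ be a point of the Siegel space $\HH_g$, and let $\theta$ be the Riemann theta-function of $X=\C^g/(\Z^g+B\Z^g)$. The theta-functions of the second order
\begin{equation}\label{Th}
\Theta[\sigma](z)=\sum_{n\in\Z^g+\sigma}e^{2\pi i(n,Bn)+4\pi i(n,z)},\qquad \sigma\in\tfrac12\Z^g/\Z^g,
\end{equation}
are even, linearly independent, and have no common zero. They form a vector $K(z)\in\C^{2^g}$, whose projective class is the Kummer image of $z$. Let $A_1,\dots,A_N\in X$ be points with $A_i\ne\pm A_j$ for $i\ne j$. By the addition formula
\begin{equation}\label{add}
\theta(Z+A)\,\theta(Z-A)=\sum_\sigma\Theta[\sigma](Z)\,\Theta[\sigma](A),
\end{equation}
the following two conditions are equivalent.

\medskip
$(A)$ There are constants $c_i$, not all zero, such that for all $Z$
\begin{equation}\label{hir}
\sum_{i=1}^Nc_i\,\theta(Z+A_i)\,\theta(Z-A_i)=0 .
\end{equation}

$(B)$ The vectors $K(A_1),\dots,K(A_N)$ are linearly dependent.

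\medskip\noindent
We then say that the points form an {\it $N$-secant}. Its {\it rank} $r$ is the rank of the subgroup of $X$ which they generate. A discrete Hirota equation
$\sum c_i\,\tau(n+m_i)\,\tau(n-m_i)=0$ for the functions $\tau(n)=\theta(Z+n_1U_1+\dots+n_rU_r)$ is an identity (\ref{hir}) of rank at most $r$. The fully discrete case of \cite{kr} is the case $N=3$, $r\le3$.

We call $X$ {\it Hodge generic} if its Mumford--Tate group is $GSp_{2g}$. Very general Jacobians and Pryms are Hodge generic. Let $c(X)$ be the codimension of the smallest subvariety of $\A_g$ that is defined over $\overline\Q$ and contains $X$. A very general $X\in\A_g$ is Hodge generic and has $c(X)=0$. Our first result is the following.

\begin{theo}\label{main}
There is an absolute constant $k_0$ with the following property. Let $X$ be a Hodge generic principally polarized abelian variety of dimension $g$ with an $N$-secant of rank $r$. Put $k=\lceil\log_2N\rceil+k_0$. If $k\le g$, then
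\begin{equation}\label{ineq}
c(X)+kr>\Big\lfloor\frac{g-k}4\Big\rfloor^2 .
\end{equation}
\end{theo}

\begin{cor}\label{cor}
Every $N$-secant of rank $r$ on a very general $X\in\A_g$ satisfies
\begin{equation}\label{bounds}
N\ge2^{\,g-4\sqrt{gr}-k_0-4}\qquad\text{and}\qquad N\ge\Big(\frac1{32}-o(1)\Big)\frac{g^2}{\log_2g}\,,
\end{equation}
where $o(1)$ depends only on $g$.
\end{cor}

Any $2^g+1$ vectors $K(A_i)$ are dependent. Hence for $r=o(g)$ the shortest equation for a very general theta-function has $2^{g-o(g)}$ terms. For torsion points ($r=0$) the bound is sharp up to a constant factor. Nothing is assumed about the position of the points, or about the way in which they and the coefficients depend on $B$. Theorem \ref{main} also shows that Hodge generic solutions of equations with $r=o(g)$ and $N=2^{o(g)}$ occur only in codimension at least $(\frac1{16}-o(1))g^2$.

Our second result concerns equations of KP type. For vectors $U_1,\dots,U_r\in\C^g$ write $Uu=\sum u_lU_l$.

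\begin{theo}\label{diff}
Let $X$ be Hodge generic. Suppose that for linearly independent vectors $U_1,\dots,U_r$ and a nonzero even polynomial $P$ of degree $d$ the equation
\begin{equation}\label{hird}
P(\partial_{u_1},\dots,\partial_{u_r})\,\theta(Z+Uu)\,\theta(Z-Uu)\big|_{u=0}=0
\end{equation}
holds for all $Z$. Put $k=r\lceil\log_2(d+1)\rceil$. If $k\le g$, then
$$c(X)+r(g-r)>\Big\lfloor\frac{g-k}4\Big\rfloor^2 .$$
In particular, for fixed $r$, the least order of an equation {\rm(\ref{hird})} satisfied by a very general theta-function is $2^{g/r+O(\sqrt g)}$.
\end{theo}

Earlier work on multisecants mostly constructs them on special varieties, or recovers a curve from a family of them; see \cite{bk,pp,ab} and the survey \cite{gr}. I have not found in it a superlinear lower bound for a general $X$. Engel and Schreieder \cite{es} recently proved an exponential lower bound for a related invariant, the degree of a curve on a very general $X$; their result is not used here. It is natural to expect an exponential bound for secants of unrestricted rank. This is {\it not} proved here: in that generality we obtain only the second inequality in (\ref{bounds}). Mixed differential-difference equations are not treated either.

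The obvious approach is to degenerate $X$. It fails, because degenerate Kummer varieties contain lines, and the points $A_i$, which are unknown algebraic functions of the moduli, may all converge to one line. We therefore degenerate only a $k$-dimensional isogeny factor of $X$, and use the moduli of the complementary factor to control the points. The complementary factor runs over a {\it compact} Shimura variety of dimension $\lfloor(g-k)/4\rfloor^2$. The Ax--Schanuel theorem shows that the projections of the points to the first factor then fill an open set. By compactness they take all values, however close this factor is to the boundary. It remains to exhibit one good position of the projections. This is done in Sections 2 and 3, where each rank one degeneration cuts the set of points almost in half. Theorem \ref{main} is proved in Section 4, and Theorem \ref{diff} in Section 5.

Several ingredients are borrowed. Degenerations were applied to very ampleness on abelian varieties in \cite{dhs}, and our choice of dominant terms is a form of tropical independence \cite{jp}. The compact Shimura varieties are those of \cite{ks,gmst}. Ax--Schanuel theorems are used to obtain transversality in the theory of the Betti map \cite{acz,gao2} and of typical Hodge loci \cite{ku}.

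\section{Partial degenerations}

For a real symplectic space $(V,\la\,,\ra)$ let $\HH(V)$ be the Siegel space of positive compatible complex structures $J$. In a symplectic basis, $J$ is given by a matrix $B$, and the vector with real coordinates $(\alpha,\beta)$ has complex coordinates $z=\alpha+B\beta$. The coordinates $(B,z_1,\dots,z_r)$ make $\X_r(V)=\HH(V)\times V^r$ a connected complex manifold, in which the slices $\HH(V)\times\{v\}$ are complex submanifolds. Zariski closures are taken in these coordinates. The group $Sp(V)$ acts by biholomorphic birational maps.

For every rational symplectic space $V$ of dimension $2e$ there is a closed connected submanifold $\D\subset\HH(V_\R)$ with the following two properties:

\smallskip
(i) $\D$ and its Zariski closure have dimension $\lfloor e/4\rfloor^2$;

(ii) for any lattice in $V$, the symplectic maps preserving both the lattice and $\D$ act on $\D$ with compact quotient.

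\smallskip\noindent
We recall the construction. For $e=4p$ identify $V$ with $F^{2p}$, where $F=\Q(\sqrt2,i)$, equipped with the form ${\rm Tr}_{F/\Q}(ih)$, where
$$h(z,w)=\sum_{j\le p}z_j\bar w_j+\sqrt2\sum_{j>p}z_j\bar w_j .$$
The form $h$ has signatures $(2p,0)$ and $(p,p)$. The symmetric domain $\D$ of its unitary group is an open subset of the Grassmannian ${\rm Gr}(p,2p)$, and it is embedded algebraically in $\HH(V_\R)$. The group is anisotropic over $\Q$, so its arithmetic subgroups are cocompact. For other $e$ we add a summand with a fixed complex structure.

A {\it frame of size $k$} is a triple $(\Lambda,W,\D)$. Here $\Lambda$ is a unimodular symplectic lattice, $W\subset\Lambda_\Q$ is a nondegenerate subspace of dimension $2k$, and $\D\subset\HH(W^\perp_\R)$ is as above. For $J_W\in\HH(W_\R)$ and $J'\in\D$, the structure $J_W\oplus J'$ makes $\Lambda_\R/\Lambda$ a principally polarized abelian variety. Put
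$$L=\Lambda\cap W,\qquad\T={\rm Hom}(L,\R/\Z).$$
The lattice $L$ need not be unimodular. Since $L$ is saturated in $\Lambda$, the map $A\mapsto\la\,\cdot\,,A\ra$ identifies $\T$ with $\Lambda_\R/(\Lambda+W_\R^\perp)$.

Let $a_1,\dots,a_N\in\T$. We call $J_W$ {\it bad} for $(a_i)$ if there are $J'\in\D$ and points $A_i\in\Lambda_\R/\Lambda$ over $a_i$ whose Kummer vectors for $J_W\oplus J'$ are linearly dependent. We call $(a_i)$ {\it free} if some $J_W$ is not bad. Changing signs of the $a_i$ affects neither notion. Since $K$ never vanishes, a collection of at most one point is free.

\begin{lem}\label{an}
The set $\B$ of all $(J_W,v_1,\dots,v_N)\in\X_N(W_\R)$ such that $J_W$ is bad for the classes of the $v_i$ is a closed analytic subset. In the definition of badness, $J'$ may be restricted to a fixed compact set $\Omega\subset\D$.
\end{lem}
{\it Proof.} Linear dependence of the vectors $K(v_i+v_i')$ defines a closed analytic subset of
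$$\X_N(W_\R)\times\big(\D\times(W_\R^\perp)^N\big).$$
By (ii) there is a torsion-free group $\Gamma$ of symplectic automorphisms of $\Lambda$ which is trivial on $W$ and acts on $\D$ with compact quotient. The subset is invariant under $\Gamma\ltimes(\Lambda\cap W^\perp)^N$. This group acts only on the second factor, and the quotient of that factor is a compact complex manifold. Both assertions follow, the first by Remmert's proper mapping theorem. $\square$

\medskip
In particular, for a free collection the bad $J_W$ form a proper analytic subset of $\HH(W_\R)$.

Now let $\chi\in L$ be primitive. It defines a frame $(\Lambda',W',\D)$ of size $k-1$, with
$$\Lambda'=(\Lambda\cap\chi^\perp)/\Z\chi,\qquad W'=(W\cap\chi^\perp)/\Q\chi,\qquad L'=(L\cap\chi^\perp)/\Z\chi .$$
Change the signs of the $a_i$ so that $a_i(\chi)$ is represented by a number $\beta_i\in[0,\frac12]$. Choose a {\it threshold} $\rho\in(0,\frac12)$ different from all $\beta_i$, and vectors $f\in\Lambda$, $q\in W_\R$ with $\la\chi,f\ra=\la\chi,q\ra=1$. Put $\e_i=0$ if $\beta_i<\rho$ and $\e_i=\frac12$ otherwise, and put $y_i=\beta_i-\e_i$. The formula
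\begin{equation}\label{child}
a_i'(\lambda)=a_i(\lambda)-\la\lambda,\ \e_if+y_iq\ra,\qquad\lambda\in L\cap\chi^\perp,
\end{equation}
defines a character of $L'$. We call $(a_i')_{\e_i=0}$ and $(a_i')_{\e_i=1/2}$ the two {\it parts} of the collection.

\begin{lem}\label{split}
If both parts are free, then $(a_i)$ is free.
\end{lem}
{\it Proof.} By Lemma \ref{an} there is a $J_{W'}$ which is bad for neither part. Identify $W'_\R$ with the orthogonal complement of $\R\chi+\R q$ in $W_\R$. Let $J_W$ be the sum of $J_{W'}$ and a positive complex structure on $\R\chi+\R q$.

Complete $\chi,f$ to a symplectic basis of $\Lambda$. Write the real coordinates of a vector $A$ as $(\alpha,\alpha';\beta,\beta')$, where $\alpha$ and $\beta=\la\chi,A\ra$ are the coefficients of $\chi$ and $f$. The period matrix of $J_W\oplus J'$ has the form
$$B=\begin{pmatrix}\tau&b^t\\ b&B'\end{pmatrix},$$
where $B'$ is the period matrix of $(\Lambda',J_{W'}\oplus J')$. Let $B_T$ be obtained by replacing $\tau$ with $\tau+iT$, $T>0$. This change is the action of a complex transvection along $\chi$, which is trivial on $W^\perp$. Hence $B_T$ corresponds to $J_W(T)\oplus J'$, where $J_W(T)$ does not depend on $J'$.

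Divide the coordinates of $K$ into two blocks, according to the first entry $\e\in\{0,\frac12\}$ of $\sigma$. Completing the square in (\ref{Th}), we find that, up to a common factor, the blocks of the Kummer vector of $A$ for $B_T$ are
\begin{equation}\label{exp}
\sum_{y\in\beta+\e+\Z}e^{-2\pi Ty^2}\kappa_y .
\end{equation}
Here
$$\kappa_y=e^{2\pi i\tau y^2+4\pi iy\alpha}\Big(\sum_{v\in\Z^{g-1}+\sigma'+\beta'}e^{2\pi i(v,B'v)+4\pi i(v,\,\alpha'+yb)}\Big)_{\sigma'}$$
does not depend on $T$. It is a nonzero multiple of the Kummer vector, for $B'$, of the point $\alpha'+B'\beta'+yb$. This point is the image of $A-(\beta-y)f$ modulo the complex line $\C\chi=\R\chi+\R q$. As an element of $\Lambda'_\R$ it is therefore
\begin{equation}\label{pt}
A-(\beta-y)f-yq .
\end{equation}

Let $A_i$ lie over $a_i$, and represent it by a vector with $\beta=\beta_i$ and all other coordinates in $[0,1]$. For $y=y_i$ the point (\ref{pt}) lies over $a_i'$. Multiply the second block of all the vectors by $e^{2\pi T(1/4-\rho)}$. The two blocks of the $i$-th vector are then
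$$O\big(e^{-2\pi T\beta_i^2}\big)\quad\text{and}\quad O\big(e^{-2\pi T(\beta_i^2+\rho-\beta_i)}\big).$$
So the block $\e_i$ dominates. In this block the term $y=y_i$ is the only leading one, because $|y_i|<\frac12$. After rescaling, the $i$-th vector tends, as $T\to\infty$, to $(\kappa_{y_i},0)$ if $\e_i=0$ and to $(0,\kappa_{y_i})$ if $\e_i=\frac12$.

By the choice of $J_{W'}$ the limits are linearly independent. The convergence is uniform on the compact set of all $J'\in\Omega$ and all representatives $A_i$. Hence $J_W(T)$ is not bad for large $T$. $\square$

\section{Balanced splittings}

We call a collection $a_1,\dots,a_N\in\T$ {\it admissible} if $a_i\pm a_j\ne0$ for $i\ne j$, and if every torsion element of the set
$$\mathcal E=\{a_i\pm a_j:\ 1\le i,j\le N\}$$
has order prime to the discriminant of $L$. Our goal is to show that admissible collections are free as soon as $k-\log_2N$ exceeds an absolute constant.

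We choose $\chi$ uniformly in a box $[1,R]^{2k}\subset L\cong\Z^{2k}$. Upper bounds for probabilities and expectations refer to upper limits as $R\to\infty$. For every $a\in\T$ the value $a(\chi)$ becomes equidistributed in the closure of $a(L)$. We call $\chi$ {\it regular} if it is primitive, if restriction to $L\cap\chi^\perp$ preserves the order, finite or infinite, of each element of $\mathcal E$, and if $a_i(\chi)\ne\pm\frac14$ for all non-torsion $a_i$.

\begin{lem}\label{reg}
Let $(a_i)$ be admissible and $1\le N\le2^{k-3}$. Then $\chi$ is irregular with probability less than $1/6$. For regular $\chi$, any threshold, and very general $q$, the following holds whenever $\e_i=\e_j$. The element $a_i'\pm a_j'$ is torsion if and only if $a_i\pm a_j$ is torsion and $y_i\pm y_j=0$; in this case the two elements have the same order. In particular, both parts are admissible.
\end{lem}
{\it Proof.} Let $d\in\mathcal E$. If $d$ has infinite order, then $d^{-1}(\Q/\Z)$ is a proper saturated sublattice of $L$. It contains $L\cap\chi^\perp$ only for $\chi$ on at most one line, which has probability zero. The conditions $a_i(\chi)=\pm\frac14$ for non-torsion $a_i$ also have probability zero.

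If $d$ has finite order and the order drops, then a multiple of $d$ of prime order $p$ vanishes on $L\cap\chi^\perp$. The form is nondegenerate modulo $p$, so for primitive $\chi$ this means that $\chi$ lies on a given line of $L/pL$. The probability is at most $\sum_pp^{1-2k}\le4\cdot4^{-k}$. Finally, $\chi$ is imprimitive with probability at most $2\cdot4^{-k}$. Since $|\mathcal E|\le2N^2$, the total is at most $10N^24^{-k}<1/6$.

If $\e_i=\e_j$, then by (\ref{child}) the character $a_i'\pm a_j'$ is the restriction of
$$a_i\pm a_j-(y_i\pm y_j)\la\,\cdot\,,q\ra .$$
If $y_i\pm y_j\ne0$, it has infinite order for very general $q$. Otherwise its order is that of $a_i\pm a_j$, by regularity. $\square$

\medskip
From now on $q$ is very general. Put $w_i=2$ if $a_i$ is torsion and $w_i=1$ otherwise, and let $w=\sum w_i$. Divide the list of $2N$ elements $\pm a_i$ into {\it classes}: two entries belong to the same class if their difference has finite odd order. Let $m$ be the largest size of a class.

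\begin{lem}\label{half}
Let $(a_i)$ be admissible and $1\le w\le2^{k-3}$. Then it has a splitting into admissible parts, each of which satisfies
\begin{equation}\label{rec}
w'\le\frac w2+8\,m^{1/3}w^{2/3},\qquad m'\le\frac m3+3\sqrt w .
\end{equation}
\end{lem}
{\it Proof.} Take $\chi$ regular and $\rho$ slightly larger than $\frac14$. Put $s(t)={\rm sign}\cos2\pi t$, with $s(\pm\frac14)=0$, and
$$S=\sum_iw_i\,s(a_i(\chi)).$$
By Lemma \ref{reg}, applied to $a_i'+a_i'$, no weight increases. If $\beta_i=\frac14$, then $a_i$ is torsion and $a_i'$ is not, so the weight is halved. Therefore $w'\le\frac12(w+|S|)$ for both parts.

Write ${\bf e}(t)=e^{2\pi it}$. For odd $\nu$ we have
$$\E\,\Big|\sum_iw_i\,{\bf e}(\nu a_i(\chi))\Big|^2=\sum_{\nu(a_i-a_j)=0}w_iw_j\le2mw .$$
For $0<\delta<\frac14$ let $s_\delta(t)$ be the mean of $s$ over $[t-\delta,t+\delta]$. It has only odd frequencies. By the Cauchy--Schwarz inequality, the sum of the absolute values of its Fourier coefficients is at most $(2\delta)^{-1/2}$. Moreover $|s-s_\delta|\le1$, and $s=s_\delta$ unless the distance from $t$ to $\{\pm\frac14\}$ lies in $(0,\delta)$.

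For $t=a_i(\chi)$ the latter event has probability at most $16\delta$. This is clear if $a_i$ is not torsion. If $a_i$ has order $n$, the distance is a nonzero multiple of $1/4n$, which leaves at most $16n\delta$ of the $n$ possible values. With $\delta=\frac18(m/w)^{1/3}$ we obtain
\begin{equation}\label{ES}
\E|S|\le\sqrt{mw/\delta}+16\delta w\le5\,m^{1/3}w^{2/3}.
\end{equation}

By Lemma \ref{reg}, a class of either part comes from entries $a$ of a single old class $C$, all having the same value $a(\chi)=t$. The function
$$\tfrac19|1+{\bf e}(x)+{\bf e}(2x)|^2=\tfrac13+\tfrac49\cos2\pi x+\tfrac29\cos4\pi x$$
is nonnegative and equals $1$ at $x=0$. Summing it over $x=a(\chi)-t$, $a\in C$, gives $m'\le m/3+M/2$, where
$$M^2=\sum_C\sum_{\nu=1,2}\Big|\sum_{a\in C}{\bf e}(\nu a(\chi))\Big|^2 .$$
For entries of one class and $\nu\le2$, the equation $\nu(a-\tilde a)=0$ implies $a=\tilde a$. An element occurs in the list at most twice. Hence $\E M^2\le4\sum|C|\le8w$.

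By Markov's inequality, each of the events $|S|>16m^{1/3}w^{2/3}$ and $M>5\sqrt w$ has probability less than $1/3$. So some regular $\chi$ avoids both, and (\ref{rec}) follows. $\square$

\begin{lem}\label{free}
There is an absolute constant $k_0\ge1$ such that every admissible collection of $N$ points in a frame of size $k\ge\lceil\log_2N\rceil+k_0$ is free.
\end{lem}
{\it Proof.} We first show, by induction on $N$, that $k\ge N+2$ suffices. Let $N\ge2$. The kernels of $a_1+a_2$ and $a_1-a_2$ are proper subgroups of $L$, and the union of two proper subgroups has density at most $3/4$. Since $N\le2^{k-3}$, Lemma \ref{reg} gives a regular $\chi$ with $\beta_1\ne\beta_2$. A threshold between these two numbers produces admissible parts with fewer than $N$ points, and Lemma \ref{split} applies.

In general put $n=\lceil\log_2N\rceil+1$, so that $w,m\le2^n$. Apply Lemma \ref{half} repeatedly, discarding empty parts. Let $(w^{(j)},m^{(j)})$, $j\le n$, be the invariants along any branch, for as long as the lemma applies. Put
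$$x_j=\max\big(1,\ \max_{l\le j}2^{l-n}w^{(l)}\big),\qquad \eta_j=(2/3)^j+18\cdot2^{(j-n)/2}.$$
The second inequality in (\ref{rec}) gives $2^{j-n}m^{(j)}\le\eta_jx_j$ by induction. The first then gives
$$x_{j+1}\le x_j\big(1+16\,\eta_j^{1/3}\big).$$
The sum $\sum_{j\le n}\eta_j^{1/3}$ is bounded independently of $n$. Hence $w^{(j)}\le C_0\,2^{n-j}$ for an absolute integer $C_0$.

Take $k_0=C_0+4$. Then $w^{(j)}\le2^{k-j-3}$, so the process can be continued for $n$ steps. It ends with admissible collections of at most $C_0$ points, in frames of size at least $C_0+3$. These are free by the first paragraph. By Lemma \ref{split} the original collection is free. $\square$

\section{Moving the points}

Fix $\Lambda=\Z^{2g}$ and $k\le g$, and put $e=g-k$, $t=\lfloor e/4\rfloor^2$. Let $(\Lambda,W_0,\D_0)$ be a frame in which $W_0$ is spanned by the first $k$ pairs of basis vectors. For $\ell$ divisible by $4$, let $\mathfrak X$ be the $r$-th fibre power of the universal abelian variety over $\A_g(\ell)$, and let
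$$p:\X_r(\Lambda_\R)\to\mathfrak X$$
be its uniformization.

We use Gao's mixed Ax--Schanuel theorem \cite{gao1,gao2}, which extends the theorem of Mok, Pila and Tsimerman \cite{mpt}: {\it if $Y\subset\X_r(\Lambda_\R)$ is an irreducible analytic subset, and $F$ is the smallest bi-algebraic subvariety of $\mathfrak X$ containing $p(Y)$, then}
\begin{equation}\label{AS}
\dim Y^{\rm Zar}+\dim p(Y)^{\rm Zar}\ge\dim Y+\dim F .
\end{equation}
We also use the following description of bi-algebraic subvarieties from \cite{gao2}. The image of $F$ in $\A_g(\ell)$ is weakly special. If this image is all of $\A_g(\ell)$, then $F$ is a translate of an abelian subscheme by a torsion multisection. Since the adjoint group of $Sp_{2g}$ is simple, the only positive-dimensional weakly special subvariety through a Hodge generic point is $\A_g(\ell)$ itself.

Consider the submanifold
$$\mathcal P=\X_r(W_{0,\R})\times\big(\D_0\times(W_{0,\R}^\perp)^r\big)\subset\X_r(\Lambda_\R)$$
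and its projection $\pi$ to the first factor. The fibres of $\pi$ and their Zariski closures have dimension $t+er$.

\begin{lem}\label{move}
Let $S\subset\mathfrak X$ be an irreducible subvariety of codimension $\kappa\le t+er$. Suppose that $S$ has a smooth point $s=(X,x_1,\dots,x_r)$ at which $S\to\A_g(\ell)$ is an immersion, such that $X$ is Hodge generic and the $x_l$ are linearly independent over $\Z$. Then for all $\gamma$ in a nonempty open subset of $Sp(2g,\R)$ the set $\pi\big(\mathcal P\cap\gamma^{-1}p^{-1}(S)\big)$ has interior points.
\end{lem}
{\it Proof.} Put $\delta=t+er-\kappa\ge0$. Since $Sp(2g,\R)$ is transitive on $\HH_g$, there are $\gamma_0$ and $z_0\in\mathcal P$ with $p(\gamma_0z_0)=s$. Let $\Phi$ be the fibre of $\pi$ through $z_0$, and let $Y$ be a component of $\gamma_0\Phi\cap p^{-1}(S)$ through $\gamma_0z_0$.

We claim that $\dim Y\le\delta$. We may assume that $\dim Y>0$. Then the image of $Y$ in $\A_g(\ell)$ has positive dimension and contains a Hodge generic point, so $F$ dominates $\A_g(\ell)$. The generic abelian variety has endomorphism ring $\Z$. Hence, if $F$ were a proper subvariety, a nontrivial relation $\sum n_lx_l=0$ would hold on it. This is excluded at $s$, so $F=\mathfrak X$. Now (\ref{AS}) gives
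$$\dim Y\le t+er+\dim S-\dim\mathfrak X=\delta .$$

Near $(\gamma_0,z_0)$ the action extends holomorphically to $\gamma\in Sp(2g,\C)$. Let $\mathcal Z$ be the germ of the set of $(\gamma,z)\in Sp(2g,\C)\times\mathcal P$ with $p(\gamma z)\in S$. It has codimension at most $\kappa$. Consider the map
$$\mathcal Z\to Sp(2g,\C)\times\X_r(W_{0,\R}),\qquad(\gamma,z)\mapsto(\gamma,\pi(z)).$$
The dimension of its source exceeds that of its target by at least $\delta$, and its central fibre has dimension at most $\delta$. After cutting $\mathcal Z$ by $\delta$ suitable hypersurfaces, we obtain a finite map of germs whose source has at least the dimension of the smooth target. Such a map is surjective. So the image contains a neighborhood of $(\gamma_0,\pi(z_0))$, and we restrict to real $\gamma$. $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Take $k_0$ from Lemma \ref{free}, and suppose that $c(X)+kr\le t$. Write
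$$A_i=\sum_{l=1}^rm_{il}\,x_l+\tau_i ,$$
where $m_i=(m_{il})\in\Z^r$, the points $x_l$ are independent over $\Z$, and $\ell\tau_i=0$ for some $\ell$ divisible by $4$. Choose a level $\ell$ structure, so that $\tau_i\in\frac1\ell\Lambda/\Lambda$. With $m_i$ and $\tau_i$ fixed, linear dependence of the vectors $K(A_i)$ defines a closed algebraic subset $\Sigma\subset\mathfrak X$, defined over $\overline\Q$.

Let $S_0\subset\Sigma$ be the smallest subvariety over $\overline\Q$ containing $(X,x_1,\dots,x_r)$. Its image in $\A_g(\ell)$ has codimension $c(X)$. Hodge genericity and independence of the $x_l$ each fail on a countable union of closed algebraic subsets of $\mathfrak X$. Both hold at one point of $S_0$, hence at a very general point $s$. Cutting $S_0$ by hypersurfaces through $s$, we obtain a subvariety $S\subset\Sigma$ which is smooth and immersed in $\A_g(\ell)$ at $s$, and has codimension
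$$\kappa=c(X)+gr\le t+er .$$
Lemma \ref{move} gives an open set $\mathcal U\subset Sp(2g,\R)$.

We next choose a frame. Consider the elements $\tau_i\pm\tau_j$, $i<j$, for which $m_i\pm m_j=0$. They are nonzero because $A_i\pm A_j\ne0$, and there are fewer than $N^2<4^k$ of them. Each has a multiple of some prime order $\nu\mid\ell$, which we regard as a nonzero vector of $\Lambda/\nu\Lambda$. For a random $\gamma_\nu\in Sp(2g,\Z_\nu)$, this vector is orthogonal to $\gamma_\nu(\Lambda\cap W_0)$ modulo $\nu$ with probability at most $\nu^{-2k}\le4^{-k}$. So the elements $\gamma_\nu$, $\nu\mid\ell$, can be chosen so that this happens for none of our vectors.

By weak approximation there is a $\gamma\in Sp(2g,\Q)\cap\mathcal U$ which is close to $\gamma_\nu$ for all $\nu\mid\ell$. Take the frame $(\Lambda,W,\D)=(\Lambda,\gamma W_0,\gamma\D_0)$. The discriminant of $L$ is prime to $\ell$, and the elements $\tau_i\pm\tau_j$ considered above have nonzero images in $\T$.

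Let $\tau_i^W$ be the $W$-component of a lift of $\tau_i$. The map
$$\Psi:\X_r(W_\R)\to\X_N(W_\R),\qquad (J_W,\xi_1,\dots,\xi_r)\mapsto\Big(J_W,\ \big(\textstyle\sum_lm_{il}\,\xi_l+\tau_i^W\big)_i\Big)$$
is holomorphic. By Lemma \ref{an}, $\Psi^{-1}(\B)$ is a closed analytic subset. Since $S\subset\Sigma$ and $\gamma\in\mathcal U$, it has interior points. Hence it is all of $\X_r(W_\R)$. In other words, for no choice of the $\xi_l$ do the classes $a_i\in\T$ of the vectors $\sum m_{il}\xi_l+\tau_i^W$ form a free collection.

But for very general $\xi_l$, the element $a_i\pm a_j$ is torsion only if $m_i\pm m_j=0$. In that case it is the image of $\tau_i\pm\tau_j$, so its order divides $\ell$, and it is nonzero for $i\ne j$. The collection is therefore admissible, and by Lemma \ref{free} it is free. This contradiction proves the theorem. $\square$

\medskip\noindent
{\bf Proof of Corollary \ref{cor}.} Here $c(X)=0$. Either $k>g$, or (\ref{ineq}) gives $\lfloor(g-k)/4\rfloor<\sqrt{gr}$. In both cases $k>g-4\sqrt{gr}-3$, and the first bound follows from $\log_2N>k-k_0-1$. For the second bound we may assume that $N\le g^2$. Then $k\le2\log_2g+k_0+1$, and for large $g$ inequality (\ref{ineq}) gives $N\ge r>\lfloor(g-k)/4\rfloor^2/k$. $\square$

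\section{Differential case}

In this section we prove Theorem \ref{diff}. Let $\Pi\subset{\rm Lie}\,X$ be the span of the $U_l$. By (\ref{add}), equation (\ref{hird}) is equivalent to
\begin{equation}\label{jet}
P(\partial_u)\,K(Uu)\big|_{u=0}=0 .
\end{equation}
Since $K(0)\ne0$, we have $d>0$, and so $k\ge r$. We say that $(X,\Pi)$ is {\it special} if (\ref{jet}) has a nonzero even solution $P$ of degree at most $d$. Equivalently, $H^0(X,2\Theta)$ does not map onto the even $d$-jets along the formal subgroup with Lie algebra $\Pi$. This condition defines a closed algebraic subset $\Sigma$, over $\overline\Q$, of the Grassmann bundle $\mathfrak G={\rm Gr}(r,{\rm Lie})$ on $\A_g(4)$. Let $p:\HH_g\times{\rm Gr}(r,g)\to\mathfrak G$ be the uniformization.

The following lemma replaces the results of Sections 2 and 3.

\begin{lem}\label{jfree}
Let $(\Lambda,W,\D)$ be a frame of size $k=rh$, where $2^h>d$. Consider the pairs $(J_W,\Pi)$, where $\Pi$ is a complex $r$-plane in $(W_\R,J_W)$. Those for which $(J_W\oplus J',\Pi)$ is special for some $J'\in\D$ form a proper closed analytic subset of $\HH(W_\R)\times{\rm Gr}(r,k)$.
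\end{lem}
{\it Proof.} The set is closed and analytic by the proof of Lemma \ref{an}. We exhibit a pair outside it.

Choose a basis $\chi_1,\dots,\chi_k$ of a maximal isotropic sublattice of $L$, and complete it to a symplectic basis of $\Lambda$. For every $J_W\oplus J'$, the space $W_\R$ is the complex span of the $\chi_j$, that is, $\C^k\times0\subset\C^g$. Define $U:\C^r\to\C^k$ by
$$(n,Uu)=\sum_{l=1}^ru_l\sum_{j=1}^h2^j\,n_{(l-1)h+j},$$
and let $\Pi$ be its image. Then $U^t$ maps $\{0,\frac12\}^k$ onto the grid $\{0,1,\dots,2^h-1\}^r$.

Let $Q(n)=\sum n_j^2+\sum_{j<j'}(n_j-n_{j'})^2$. For $\sigma\in\{0,\frac12\}^k$, the minimum of $Q$ on $\Z^k+\sigma$ is attained exactly at $\pm\sigma$, because these are the only vectors that minimize every summand.

Fix $J_W$, and let $B_{11},B_{21},B_{22}$ be the blocks of the period matrix of $J_W\oplus J'$. As in Lemma \ref{split}, replacing $B_{11}$ by $B_{11}+iTQ$ changes only $J_W$, in a way independent of $J'$. After this change the $\sigma$-th block of the left side of (\ref{jet}) is
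$$\sum_{n\in\Z^k+\sigma}e^{-2\pi TQ(n)+2\pi i(n,B_{11}n)}\,P(4\pi i\,U^tn)\,K'(B_{21}n),$$
where $K'$ is the Kummer vector for $B_{22}$. Both $P$ and $K'$ are even. So after multiplication by $e^{2\pi TQ(\sigma)}$ the block tends to $P(4\pi i\,U^t\sigma)$ times a nonzero vector which does not depend on $P$.

A nonzero polynomial of degree less than $2^h$ cannot vanish on the whole grid. The limiting linear map is therefore injective on even polynomials of degree at most $d$. The convergence is uniform for $J'$ in the compact set $\Omega$, so $(J_W(T),\Pi)$ is the required pair for large $T$. $\square$

\medskip
In place of (\ref{AS}) we use the Ax--Schanuel theorem with derivatives \cite{mpt}, in its form for principal bundles \cite{bcfn,bt}. Let $G=Sp(2g,\C)$, let $\mathfrak P\to\A_g(4)$ be the algebraic $G$-bundle of symplectic bases of de Rham homology, and let $\mathcal L\cong\HH_g$ be a flat leaf consisting of integral bases. {\it If $V\subset\mathfrak P$ is algebraic, and $Y\subset V\cap\mathcal L$ is an irreducible analytic germ whose projection lies in no proper weakly special subvariety, then}
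\begin{equation}\label{AS2}
\dim V\ge\dim Y+\dim G .
\end{equation}

\noindent
{\bf Proof of Theorem \ref{diff}.} Suppose that $\kappa=c(X)+r(g-r)\le t=\lfloor(g-k)/4\rfloor^2$. As before, there is a subvariety $S\subset\Sigma$ of codimension $\kappa$ in $\mathfrak G$ which is smooth and immersed in $\A_g(4)$ at a point $s$ with Hodge generic image. Put
$$\mathcal P=\{(J_W\oplus J',\Pi):\ J'\in\D_0,\ \Pi\subset W_{0,\R}\},\qquad\pi(J_W\oplus J',\Pi)=(J_W,\Pi).$$
The group $Sp(2g,\R)$ is transitive on $\HH_g\times{\rm Gr}(r,g)$. Hence there are $\gamma_0$ and a fibre $\Phi\cong\D_0$ of $\pi$ such that $\gamma_0\Phi$ passes through a point over $s$. Let $Y$ be a positive-dimensional local component of $\gamma_0\Phi\cap p^{-1}(S)$ at that point.

A point of $S$ together with a basis of de Rham homology determines a flag in $\C^{2g}$. It consists of the kernel of the map to ${\rm Lie}\,X$ and the preimage of $\Pi$. These flags form a homogeneous space of $G$, of dimension $\dim\mathfrak G$, which contains $\HH_g\times{\rm Gr}(r,g)$ as an open subset. The condition that the flag lies in the Zariski closure of $\gamma_0\Phi$ therefore defines a subvariety of $S\times_{\A_g(4)}\mathfrak P$ of dimension
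$$\dim S+\dim G-(\dim\mathfrak G-t)=\dim G+t-\kappa .$$
Let $V$ be the closure of its image in $\mathfrak P$. Then $V\cap\mathcal L$ contains an isomorphic copy of the germ $Y$, whose projection has positive dimension and passes through a Hodge generic point. By (\ref{AS2}), $\dim Y\le t-\kappa$.

The last paragraph of the proof of Lemma \ref{move} now applies with $\delta=t-\kappa$. It shows that $\pi(\mathcal P\cap\gamma^{-1}p^{-1}(S))$ has interior points for all real $\gamma$ near $\gamma_0$. For rational $\gamma$ this contradicts Lemma \ref{jfree}, applied to the frame $(\Lambda,\gamma W_0,\gamma\D_0)$. The inequality of the theorem is proved.

For very general $X$ it gives $k>g-4\sqrt{gr}-3$, so $\log_2d\ge g/r-O(\sqrt g)$ for fixed $r$. Conversely, (\ref{jet}) is a system of $2^g$ linear equations for the coefficients of $P$. For any $U$ it has a nonzero even solution of degree $O(2^{g/r})$. This completes the proof. $\square$

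\end{document}
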